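\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\loc}{{\rm loc}}
\newcommand{\Dom}{{\rm Dom\,}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\spr}{{\rm spr\,}}
\renewcommand{\Re}{{\rm Re\,}}
\renewcommand{\Im}{{\rm Im\,}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\bP}{\mathbf P}
\newcommand{\bB}{\mathbf B}
\newcommand{\bL}{\mathbf L}
\newcommand{\bR}{\mathbf R}

\title{Nonlocal Elliptic Problems\\ with Supports Tangent to the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

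\begin{document}
\maketitle

\begin{abstract}
Nonlocal problems for elliptic equations of order $2m$ in plane domains are investigated in the case where the curves carrying the nonlocal terms may be tangent to the boundary at the conjugation points. The tangencies are recorded in a directed graph. It is proved that all problems carried by a given family of curves generate Fredholm operators in $L_2(G)$ if and only if this graph has no cycles. For an arbitrary graph, a sufficient condition on the coefficients is obtained. If each side of the boundary carries at most one tangent term and the contacts are of finite order, this condition is shown to be necessary as well, apart from explicitly described critical cases.
\end{abstract}

\section*{Introduction}

A.~V.~Bitsadze and A.~A.~Samarskii~\cite{BS} introduced elliptic problems in which the boundary values of a solution are related to its values on curves inside the domain. For equations of order $2m$, the theory of such problems in Kondrat'ev spaces is due to A.~L.~Skubachevskii~\cite{Sk86,Sk10}. P.~L.~Gurevich~\cite{Gur05} considered generalized solutions from $W_2^m(G)$, $G\subset\mathbb R^2$, and proved that the corresponding unbounded operator $\bP$ in $L_2(G)$ is Fredholm whatever the coefficients of the nonlocal terms are. Solutions from $W_2^\ell(G)$, $0\le\ell\le2m-1$, are treated in~\cite{Gur08,Gur12}, and nonlinear transformations of the argument in~\cite{Gur03}. This theory assumes that the curves meet the boundary at \emph{nonzero angles} at the points where different boundary conditions are joined (the conjugation points).

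Other settings have been studied for nonlocal perturbations of the second-order Dirichlet problem~\cite{Ki,GM,Gu}. In particular, A.~K.~Gushchin and V.~P.~Mikhailov~\cite{GM} admit more general supports and give sufficient conditions for the Fredholm property with index zero in a space of $(n-1)$-dimensionally continuous functions. They also observe that the classical formulation need not be Fredholm. For the $C^*$-algebraic approach to elliptic problems with shifts, see~\cite{AL,BNSS,ESS}.

\smallskip

Here we drop the nontangency assumption for equations of any order, general boundary operators, and all $\ell$. We join one side of the boundary to another by an edge whenever a curve occurring in the condition on the first side is tangent to the second. The results are as follows.
\begin{enumerate}
\item The operator $\bP$ is Fredholm if a certain spectral radius associated with the cycles of this graph is less than one (Theorem~\ref{thFred}). The order of contact is arbitrary and may be infinite. The main theorem of~\cite{Gur05} is contained in the case of a graph without edges.
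\item The Fredholm property holds for \emph{all} problems carried by given curves if and only if the graph has no cycles (Theorem~\ref{thGeom}). Thus, the absence of cycles is the exact geometric condition under which the theorem of~\cite{Gur05} is true. Any cycle can produce an infinite-dimensional kernel.
\item Suppose that each side carries at most one tangent term, as in the Bitsadze--Samarskii problem, and that the contacts are of finite order. Then, outside explicit critical cases, we obtain a necessary and sufficient condition on an individual problem (Theorem~\ref{thCrit}).
\end{enumerate}
We do not settle the critical cases, nor do we claim that the condition of Theorem~\ref{thFred} is necessary for an individual problem with a general graph.

The treatment of terms supported away from the conjugation points and the passage from weighted spaces to $\bP$ follow~\cite{Sk86,Gur05}. Conditions in terms of spectral radii are customary for weighted shift operators~\cite{AL}. The use of oscillating approximate solutions to disprove solvability goes back to L.~H\"ormander (see~\cite[Sec.~26.4]{H}).

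\section{Setting of Problems with Tangent Supports}

\subsection{Generalized Solutions}

Let $G\subset\mathbb R^2$ be a bounded domain and $\cK\subset\partial G$ a finite set. We assume that $\partial G\setminus\cK$ consists of finitely many open $C^\infty$-curves $\Gamma_i$ and that, near each point of $\cK$, the domain coincides with an angle of opening in $(0,2\pi)$. Let $P=P(y,D_y)$ be a properly elliptic operator of order $2m$ on $\overline G$. Let operators $B_{i\mu}(y,D_y)$, $\mu=1,\dots,m$, of orders $m_{i\mu}\le2m-1$ satisfy the Lopatinsky condition on $\overline{\Gamma_i}$. All coefficients are complex-valued and $C^\infty$. Put $\bB^0u=\{B_{i\mu}u|_{\Gamma_i}\}$.

Fix a small $\varepsilon>0$. The two boundary segments of length $\varepsilon$ issuing from a point of $\cK$ are called \emph{sides} and are denoted by $p,q$. They are parametrized by the distance $r$ to the vertex. If $p$ lies on $\overline{\Gamma_i}$, we write $B_{p\mu}=B_{i\mu}$ and $m_{p\mu}=m_{i\mu}$.

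A \emph{nonlocal term} $e$ consists of a side $p=p(e)$, a $C^\infty$-map $\Omega_e:[0,\varepsilon]\to\overline G$ with
$$
\Omega_e(0)\in\cK,\qquad \Omega_e'(r)\ne0,\qquad \Omega_e(r)\in G\quad\text{for }r>0,
$$
and differential operators $B_{e\mu}$ of orders at most $m_{p\mu}$ whose coefficients vanish at $\Omega_e(r)$ for $r$ close to $\varepsilon$. Given finitely many such terms, we set
$$
(\bB^1u)_{p\mu}(r)=\sum_{e:\,p(e)=p}(B_{e\mu}u)(\Omega_e(r))
$$
on the side $p$ and $\bB^1u=0$ outside the sides. The operators $\bB^1_{i\mu}$ of~\cite{Gur05} have this form, $\Omega_e$ being the restriction of a diffeomorphism to a side. Nothing is assumed here about the direction of $\Omega_e'(0)$.

Write $W^k=W_2^k$. Let $G^\delta$ and $\Gamma_i^\delta$ be the parts of $G$ and $\Gamma_i$ at distance greater than $\delta$ from $\cK$, and let $G_\rho$ be the part of $G$ at distance greater than $\rho$ from $\partial G$. Put $W^k_\loc=\bigcap_{\delta>0}W^k(G^\delta)$. By $\|\cdot\|_\Gamma$ we denote the norm in $\prod_{i,\mu}W^{2m-m_{i\mu}-1/2}(\Gamma_i)$, and by $\|\cdot\|_{\Gamma^\delta}$ the same norm over the curves $\Gamma_i^\delta$. As in~\cite{Gur05}, the terms supported away from $\cK$ are described by a linear operator $\bB^2$, which is always subject to the following condition.

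\begin{condition}\label{condB2}
For some $\varkappa_1>\varkappa_2>0$ and $\rho>0$,
$$
\|\bB^2u\|_\Gamma\le C\|u\|_{W^{2m}(G^{\varkappa_1})},\qquad
\|\bB^2u\|_{\Gamma^{\varkappa_2}}\le C\|u\|_{W^{2m}(G_\rho)}.
$$
\end{condition}

Put $\bB=\bB^0+\bB^1+\bB^2$ and fix an integer $\ell$, $0\le\ell\le2m-1$. Following~\cite{Gur05,Gur08}, we define an operator in $L_2(G)$ by
$$
\bP u=Pu,\qquad \Dom\bP=\{u\in W^\ell(G)\cap W^{2m}_\loc:\ Pu\in L_2(G),\ \bB u=0\}.
$$
It is called \emph{Fredholm} if it is closed, its image is closed, and its kernel and cokernel are finite-dimensional. For $\ell=m$ and $m_{i\mu}\le m-1$, this is the operator of~\cite{Gur05}. Indeed, the inclusion $u\in W^{2m}_\loc$ is then automatic by~\cite[Lemma~2.1]{Gur05}, whose proof does not use nontangency.

\subsection{The Tangency Graph}

The vertices of the \emph{tangency graph} are the sides. A term $e$ is an \emph{edge} from $p(e)$ to $q=q(e)$ if $\Omega_e(0)$ is the vertex of the side $q$ and $\Omega_e'(0)$ points along $q$. Multiple edges are allowed, and a loop counts as a cycle.

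For small $r$, put $R_e(r)=|\Omega_e(r)-\Omega_e(0)|$ and $\chi_e=R_e'(0)>0$. If $e$ is an edge, let $\eta_e(r)$ be the angle between $\Omega_e(r)-\Omega_e(0)$ and $q(e)$. These functions are smooth up to $r=0$, $\eta_e(0)=0$, and $\eta_e(r)>0$ for $r>0$. The edge is \emph{of finite order} if the Taylor series of $\eta_e$ at zero is nontrivial.

Let $e$ be an edge from $p$ to $q$. Take Cartesian coordinates $(x,t)$ at the vertex of $q$, with $x$ along $q$ and $t$ along the inward normal. Let the superscript $\circ$ denote the homogeneous part of the nominal order, frozen at this vertex. By the Lopatinsky condition, for each sign and each $\mathbf c\in\mathbb C^m$ there is a unique function $u=e^{\pm ix}w(t)$ that decays as $t\to+\infty$ and satisfies $P^\circ u=0$ and $(B^\circ_{q\mu}u)(0,0)=\mathbf c_\mu$. Define $m\times m$ matrices by
\begin{equation}\label{eqM}
(M_e^\pm(t)\mathbf c)_\mu=\chi_e^{-m_{p\mu}}(B^\circ_{e\mu}u)(0,t),\qquad t\ge0.
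\end{equation}
They decay exponentially together with their derivatives.

For a path $\pi=(e_1,\dots,e_n)$, put $r_0=r$, $r_j=R_{e_j}(r_{j-1})$, $\chi_\pi=\prod_j\chi_{e_j}$, and
$$
M_\pi^\pm(r,\xi)=M^\pm_{e_1}(\eta_{e_1}(r_0)\xi)\cdots M^\pm_{e_n}(\eta_{e_n}(r_{n-1})\xi),\qquad
N_\pi=\limsup_{r\to0}\sup_{\pm,\ \xi\ge0}\|M^\pm_\pi(r,\xi)\|.
$$
By a \emph{component} we mean a strongly connected component containing an edge. For a component $\cC$ and $\beta\in\mathbb R$, set
$$
\Theta_\cC(\beta)=\lim_{n\to\infty}\Big(\sum_{\pi\subset\cC,\ |\pi|=n}\chi_\pi^\beta N_\pi\Big)^{1/n}.
$$
The limit exists by submultiplicativity. It is continuous in $\beta$ because $|\ln\chi_\pi|\le C|\pi|$.

Now let a component $\cC=(e_1,\dots,e_n)$ be a simple cycle, with a fixed initial side, whose edges are of finite order. Put
$$
R_\cC(r)=r_n,\qquad \eta_\cC(r)=\sum_j\eta_{e_j}(r_{j-1}),\qquad c_j=\lim_{r\to0}\frac{\eta_{e_j}(r_{j-1})}{\eta_\cC(r)},
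$$
$$
M_\cC^\pm(t)=(-1)^nM^\pm_{e_1}(c_1t)\cdots M^\pm_{e_n}(c_nt),\qquad
\alpha_\cC=\lim_{r\to0}\frac{\ln(R_\cC(r)/r)}{\eta_\cC(r)}\in[-\infty,\infty].
$$
We have $\eta_\cC(r)\asymp r^\nu$ for an integer $\nu\ge1$. The matrices $M_\cC^\pm(0)$ also make sense for edges of infinite order. The number $\alpha_\cC$ compares the displacement along the boundary with the distance from it.

\begin{definition}
Such a cycle is \emph{sliding} if $\alpha_\cC=\pm\infty$ (in particular, if $\chi_\cC\ne1$), and \emph{pinned} otherwise. A sliding cycle is \emph{critical} if $\Theta_\cC(\ell-1)=1$. A pinned cycle is \emph{critical} if
$\det(I-e^{\pm i\alpha_\cC t}M_\cC^\pm(t))=0$ for some $t\ge0$ and some choice of sign.
\end{definition}

For these cycles, $\Theta_\cC$ is expressed through the spectral radius $\spr$ of a matrix.

\begin{lemma}\label{lTheta}
If $\chi_\cC\ne1$, then $\Theta_\cC(\beta)^n=\chi_\cC^\beta\max_\pm\spr M^\pm_\cC(0)$. If $\chi_\cC=1$, then $\Theta_\cC(\beta)^n=\max_{\pm,\,t\ge0}\spr M_\cC^\pm(t)$.
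\end{lemma}
\begin{proof}
Since some $c_j$ is positive, the product over one turn is
\begin{equation}\label{eqTurn}
M^\pm_{(e_1,\dots,e_n)}(r,\xi)=(-1)^nM_\cC^\pm(\eta_\cC(r)\xi)+O(r)
\end{equation}
uniformly in $\xi$. Hence, for the path $\pi$ making $j$ turns,
$$
N_\pi=\sup_{\pm,\,t\ge0}\|M^\pm_\cC(t)M^\pm_\cC(\chi_\cC^\nu t)\cdots M^\pm_\cC(\chi_\cC^{(j-1)\nu}t)\|.
$$
If $\chi_\cC=1$, it remains to apply the spectral radius formula to the compact family $\{M_\cC^\pm(t):0\le t\le\infty\}$. If $\chi_\cC\ne1$, the choice $t=0$ gives the lower bound. For the upper bound, take $\delta>0$ and a norm with $\|M^\pm_\cC(0)\|\le\spr M^\pm_\cC(0)+\delta$. All factors, except for a number bounded independently of $j$ and $t$, are $\delta$-close to $M^\pm_\cC(0)$ or to zero.
\end{proof}

\subsection{Example with the Laplace Operator}

\begin{example}
Let $G$ coincide with the half-plane $y_2>0$ near $0\in\cK$, and let $P=\Delta$ and $\ell=1$. Impose the condition
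$$
u(r,0)=b(r)\,u(\chi r+ar^2,\ r^{\nu+1})\qquad(0<r<\varepsilon)
$$
and $u=0$ on the rest of the boundary. Here $\chi>0$, $a\in\mathbb R$, $\nu\ge1$ is an integer, and $b$ is smooth and vanishes near $r=\varepsilon$. The graph is a loop with $M^\pm_\cC(t)=b(0)e^{-t}$. The results below give the following.

If $\chi\ne1$, or if $a\ne0$ and $\nu\ge2$, the loop is sliding. Then $\bP$ is Fredholm for $|b(0)|<1$ and is not Fredholm for $|b(0)|>1$. If $\chi<1$ and $|b(0)|>1$, its kernel is infinite-dimensional. For the remaining $\chi,a,\nu$, the loop is pinned, and $\bP$ is Fredholm whenever $b(0)\notin\{e^{(1\pm ia)t}:t\ge0\}$.

For instance, let $b(0)=-2$. The curve $(r+r^2,r^2)$ gives a Fredholm operator, and the curve $(r+r^2,r^3)$ does not. Thus, in contrast to the nontangent case~\cite{Gur03}, the linear parts of the transformations do not determine the answer.
\end{example}

\section{Sufficient Conditions for the Fredholm Property}

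The aim of this section is the following theorem.

\begin{theorem}\label{thFred}
Assume that each component $\cC$ of the tangency graph either satisfies $\Theta_\cC(\ell-1)<1$ or is a noncritical pinned cycle. Then $\bP$ is Fredholm. In particular, $\bP$ is Fredholm if the graph has no cycles.
\end{theorem}

We call $\beta\in\mathbb R$ \emph{elliptic} if this assumption holds with $\beta$ in place of $\ell-1$. The elliptic numbers form an open set.

\subsection{Weighted Spaces}

Let $r$ denote the distance to $\cK$. We index Kondrat'ev spaces by the borderline power of $r$:
$$
\|u\|_{X^k_\beta}^2=\sum_{|\alpha|\le k}\int_G r^{2(|\alpha|-\beta-1)}|D^\alpha u|^2dy.
$$
Thus $X_\beta^k=H^k_{k-1-\beta}(G)$ in the notation of~\cite{Gur05}. For $k\ge2m$, let $Y^k_\beta$ be the product of $X^{k-2m}_{\beta-2m}$ and of the trace spaces of $X^{k-m_{i\mu}}_{\beta-m_{i\mu}}$ on $\Gamma_i$. The operator
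$$
\bL=\{P,\ \bB^0+\bB^1\}:X_\beta^k\to Y_\beta^k
$$
is bounded. We use the following known facts; see~\cite{Ko,KMR} for the first two.

\smallskip
(A) If $u\in W^k(G)$ and $D^\alpha u|_\cK=0$ for $|\alpha|\le k-2$, then $\|u\|_{X^k_\beta}\le C_\beta\|u\|_{W^k(G)}$ for every $\beta<k-1$.

(B) The local operator $\{P,\bB^0\}:X_\beta^{2m}\to Y_\beta^{2m}$ is Fredholm for all $\beta$ outside a discrete set. For such $\beta$, its image has a complement consisting of smooth data vanishing near $\cK$, because these are dense. Hence there is a bounded $\bR_0$ such that $\{P,\bB^0\}\bR_0-I$ is of finite rank and takes values in such data.

(C) For each $\delta>0$ there is a small $\delta'>0$ such that, for $u\in W^{2m}_\loc$,
\begin{equation}\label{eqAway}
\|u\|_{W^{2m}(G^\delta)}\le C\big(\|Pu\|_{L_2(G^{\delta'})}+\|\bB u\|_{\Gamma^{\delta'}}+\|u\|_{L_2(G^{\delta'})}\big).
\end{equation}
This is the estimate behind~\cite[Lemma~2.1]{Gur05}. Interior estimates control $\bB^1u$ away from $\cK$ and $\bB^2u$ on $\Gamma^{\varkappa_2}$. Local boundary estimates then control $u$ in $G^{\varkappa_1}$, and hence all of $\bB^2u$. A second application of the boundary estimates gives~\eqref{eqAway}.

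\subsection{Reduction to the Boundary}

Fix $\beta$. Near each vertex, take polar coordinates $(r,\omega)$ and put $s=\ln r$ and $U=r^{-\beta}u$. Multiply the equation by $r^{2m-\beta}$ and the $\mu$th condition on the side $p$ by $r^{m_{p\mu}-\beta}$. The angles become half-strips, and the weighted norms become ordinary Sobolev norms. Denote by $\cP$, $\cB^0$, and $\cB$ the operators obtained from $P$, $\bB^0$, and $\bB^0+\bB^1$. Their coefficients are smooth functions of $(r,\omega)$ up to $r=0$.

Let $\theta$ be the angular distance from a side $q$. An edge $e$ ending at $q$ contributes the trace on the curve
$$
(\varphi_e(s),\ \theta=\eta_e(r)),\qquad\varphi_e(s)=s+\ln(R_e(r)/r),
$$
with the factor $(R_e(r)/r)^{\beta-m_{p\mu}}$. We extend the operators to whole strips. To this end, in the coefficients, in the angles of the curves, and in $\varphi_e(s)-s$, we replace $r$ by a small nondecreasing smooth function equal to $e^s$ for $s\le s_0$ and constant for $s\ge s_0+1$. For sufficiently negative $s_0$, the $\varphi_e$ are diffeomorphisms of $\mathbb R$.

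Let $H^\sigma=W_2^\sigma(\mathbb R)$, with norm $\|\cdot\|_\sigma$, and let $\langle\xi\rangle=(1+\xi^2)^{1/2}$. An operator is \emph{proper} if its kernel is supported in a set $|s-s'|\le C$. It is \emph{smoothing} if it maps every $H^{-\sigma}$ boundedly into every Sobolev space. All symbol estimates are uniform in $s\in\mathbb R$; for the calculus of the classes $S^k_{1,0}$ and $S^k_{1,1/2}$, see~\cite{Ku}. Put
$$
\Op_\varphi(a)v(s)=\frac1{2\pi}\int e^{i\varphi(s)\xi}a(s,\xi)\hat v(\xi)\,d\xi.
$$
Let $\Lambda$ and $\Lambda'$ be proper diagonal convolution operators on boundary data whose symbols are $\langle\xi\rangle^{-m_{p\mu}}$ and $\langle\xi\rangle^{m_{p\mu}}$ modulo $S^{-\infty}$.

We use the Poisson parametrix of a uniformly elliptic local problem~\cite{BM,Gr}. For each side $q$, this is a proper operator $K_q=k_q(s,\theta,D_s)$ from $\mathbb C^m$-valued functions on $q$ to functions on the adjacent strip, with
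\begin{equation}\label{eqPoisson}
|\partial_s^i\partial_\theta^j\partial_\xi^lk_q|\le C_{ijlN}\langle\xi\rangle^{j-l}(1+\theta\langle\xi\rangle)^{-N}.
\end{equation}
Up to a term of one order lower, $k_q$ is the decaying solution of the principal problem on the half-line $\theta>0$ with coefficients frozen at $(s,0)$. The operator $Kv=\sum_qK_qv_q$ is bounded from $H^{k-1/2}$ to $W^k$ for $k\ge0$, and $\cP K$ and $\Lambda\cB^0K-I$ are smoothing.

\begin{lemma}\label{lT}
Modulo a smoothing operator, $\Lambda\cB K=I+T$, where $(Tv)_p=\sum T_ev_{q(e)}$, the sum is over the edges issuing from $p$, and the $T_e$ are proper. For any path $\pi$,
$$
T_{e_1}\cdots T_{e_n}=\Op_{\varphi_\pi}(a_\pi),\qquad\varphi_\pi=\varphi_{e_n}\circ\dots\circ\varphi_{e_1},\qquad a_\pi\in S^0_{1,1/2}.
$$
The symbol $a_\pi$ is of order $-\infty$ on each half-line $s\ge s_1$, and, for small $r$,
\begin{equation}\label{eqSymb}
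a_\pi(s,\xi)=\chi_\pi^\beta M^\pm_\pi(r,|\xi|)+O(r+\langle\xi\rangle^{-1/2}),\qquad\pm\xi>0.
\end{equation}
If $\pi=\cC$ is a simple cycle with edges of finite order, then also
\begin{equation}\label{eqDecay}
|\partial_s^i\partial_\xi^ja_\pi|\le C_{ijN}\langle\xi\rangle^{-j}(1+\eta_\cC|\xi|)^{-N}.
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eqPoisson}, $K_q$ is smoothing in any region $\theta\ge c>0$. Therefore, among the nonlocal terms applied to $K_qv_q$, only the edges ending at $q$ have to be retained. The symbol of such a term is obtained by applying a differential operator to $k_q$ and substituting $(\varphi_e(s),\eta_e)$ for $(s,\theta)$.

As a function of $s\in\mathbb R$, $\eta_e$ is nonnegative and has bounded derivatives. Hence $|\partial_s\eta_e|\le C\eta_e^{1/2}$. In view of~\eqref{eqPoisson}, a factor $(\partial_s\eta_e)\partial_\theta$ in the chain rule raises the order by at most $1/2$. A factor $(\partial_s^j\eta_e)\partial_\theta$, $j\ge2$, raises it by at most $1\le j/2$. Thus we obtain symbols of type $(1,1/2)$, which have order zero after composition with $\Lambda$.

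The map $(s,\theta)\mapsto y$ is conformal, and freezing the coefficients at the vertex changes the leading term by $O(r)$. Comparison with~\eqref{eqM} gives~\eqref{eqSymb} for one edge. For paths we use the composition formula: $\Op_{\varphi_1}(a_1)\Op_{\varphi_2}(a_2)=\Op_{\varphi_2\circ\varphi_1}(a)$, where
$$
a(s,\xi)-a_1\big(s,\varphi_2'(\varphi_1(s))\xi\big)\,a_2(\varphi_1(s),\xi)\in S^{-1/2}_{1,1/2},
$$
together with $\varphi_e'=1+O(r)$.

For an edge of finite order, $|\partial_s^j\eta_e|\le C_j\eta_e$. So the symbol of $T_e$ satisfies~\eqref{eqDecay} with $\eta_e$ in place of $\eta_\cC$. Each term in the expansion of a product inherits the decay of all the factors, and the remainders have arbitrarily low order. This proves~\eqref{eqDecay}.
\end{proof}

\begin{lemma}\label{lRed}
Let $k\ge2m$, let $U$ be locally in $W^k$ up to the boundary of the strips, and put $v=\Lambda\cB^0U$. Then
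\begin{multline}\label{eqRed}
\|v\|_{-1/2}+\|U-Kv\|_{W^k}+\|\Lambda\cB U-(I+T)v\|_{k-1/2}\\
\le C\big(\|\cP U\|_{W^{k-2m}}+\|U\|_{L_2}\big).
\end{multline}
The same holds with the left-hand side taken over any interval of $s$ and the right-hand side over a neighborhood of this interval of fixed width.
\end{lemma}
\begin{proof}
The boundary is noncharacteristic. Hence the traces of $\partial_\theta^jU$, $j<2m$, are bounded in $H^{-j-1/2}$ by $C(\|\cP U\|_{L_2}+\|U\|_{L_2})$ \cite[Theorems~B.2.7, B.2.9]{H}. This bounds $\|v\|_{-1/2}$ and therefore $\|Kv\|_{L_2}$. Next, $\cP(U-Kv)-\cP U$ and $\cB^0(U-Kv)$ are smoothing operators applied to $v$. The local elliptic estimates, summed over unit intervals of $s$, bound $U-Kv$. The last term is then bounded by Lemma~\ref{lT}. All the operators are proper, which gives the local version.
\end{proof}

Let $\mathfrak A$ be the algebra of operators bounded on $H^\sigma$ for $|\sigma|\le2m+1$. Let $\mathfrak J$ be its ideal of operators bounded from $H^{-2m-1}$ to $H^{2m+1}$. For a simple cycle, put
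$$
A_\cC=(-1)^nT_{e_1}\cdots T_{e_n}.
$$

\begin{lemma}\label{lInv}
If $\beta$ is elliptic, then $I+T$ has a two-sided inverse $Q\in\mathfrak A$ modulo $\mathfrak J$.
\end{lemma}
\begin{proof}
For a suitable order of the sides, $T$ is block triangular, and its nonzero diagonal blocks $T_\cC$ correspond to the components. It suffices to invert each $I+T_\cC$.

1) Let $\Theta_\cC(\beta)<1$. Choose $n$ with $\sum_{\pi\subset\cC,|\pi|=n}\chi_\pi^\beta N_\pi<1$. Let $\zeta_1(s)$ be a cutoff equal to $1$ for $s\le s_1-1$ and to $0$ for $s\ge s_1$. Let $\zeta_2(\xi)$ be a cutoff equal to $0$ for $|\xi|\le\xi_1$ and to $1$ for $|\xi|\ge2\xi_1$. By Lemma~\ref{lT},
$$
T_\cC^n-\zeta_1T^n_\cC\zeta_2(D_s)\in\mathfrak J.
$$
If $a\in S^0_{1,1/2}$ and $\|a\|\le M$ for large $|\xi|$, then G\aa rding's inequality gives $\|a(s,D_s)v\|_0\le(M+\delta)\|v\|_0+C_\delta\|v\|_{-1/4}$ for every $\delta>0$. The change of variable $\varphi_\pi$ and the passage to $H^\sigma$ multiply the leading symbol by $(\varphi_\pi')^{\sigma-1/2}=1+O(r)$. By~\eqref{eqSymb}, choosing first $-s_1$ and then $\xi_1$ large, we make the norm of $\zeta_1T_\cC^n\zeta_2(D_s)$ less than $1$ on $H^{\pm(2m+1)}$, and hence on the intermediate spaces. Thus $I-(-T_\cC)^n$ is invertible modulo $\mathfrak J$, and so is its factor $I+T_\cC$.

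2) Let $\cC$ be a noncritical pinned cycle. Eliminating the unknowns along the cycle, we reduce the question to the invertibility of $I-A_\cC$. Since $\alpha_\cC$ is finite, all derivatives of $\varphi_\cC(s)-s$, including the function itself, are $O(\eta_\cC)$. By~\eqref{eqDecay}, $A_\cC$ is an ordinary pseudodifferential operator with symbol $(-1)^ne^{i(\varphi_\cC(s)-s)\xi}a_\cC\in S^0_{1,0}$. By~\eqref{eqTurn} and~\eqref{eqSymb}, this symbol equals
$$
e^{\pm i\alpha_\cC t}M^\pm_\cC(t)+O(r+\langle\xi\rangle^{-1/2}),\qquad t=\eta_\cC|\xi|.
$$
On each half-line $s\ge s_1$, it tends to zero as $|\xi|\to\infty$. Therefore $I-A_\cC$ is uniformly elliptic and has a parametrix.
\end{proof}

\subsection{The Model Problem in Angles}

Let $\bL_0$ be the operator in the union of the infinite angles obtained from $\bL$ by freezing the principal parts at the vertices and replacing $\Omega_e(r)$ by $\Omega_e(0)+r\Omega_e'(0)$. In this problem, the tangent curves lie on the sides. We keep the notation $X^k_\beta$, $Y_\beta^k$ for the angles. Call $\beta$ \emph{admissible} if $\bL_0:X^k_\beta\to Y^k_\beta$ is an isomorphism for all $k\ge2m$.

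Define block matrices and their determinants by
$$
(\mathcal M_\pm(\lambda)\mathbf c)_p=\sum_{p(e)=p}\chi_e^\lambda M_e^\pm(0)\mathbf c_{q(e)},\qquad
\Delta_\pm(\lambda)=\det(I+\mathcal M_\pm(\lambda)),
$$
where the sum is over edges. If all components are simple cycles, then
\begin{equation}\label{eqDelta}
\Delta_\pm(\lambda)=\prod_\cC\det\big(I-\chi_\cC^\lambda M_\cC^\pm(0)\big).
\end{equation}

\begin{lemma}\label{lModel}
{\rm1)} Among the numbers $\beta$ for which $\Delta_+$ and $\Delta_-$ are bounded away from zero on the line $\Re\lambda=\beta$, all but countably many are admissible. In particular, all but countably many elliptic numbers are admissible.

{\rm2)} Let $\Delta_+\not\equiv0$ have a purely imaginary period, and let $\Delta_+(\lambda_0)=0$. Then $\bL_0u=0$ has nonzero solutions $r^{\lambda_j}\Phi_j(\omega)$ with $\Re\lambda_j\to\Re\lambda_0$ and $\Im\lambda_j\to+\infty$.
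\end{lemma}
\begin{proof}
The substitution $u=r^\lambda\Phi(\omega)$ gives an entire family $\hat L(\lambda)$ of ordinary differential problems of index zero. Let $\Re\lambda$ be bounded and $\pm\Im\lambda$ large, and divide the $\mu$th condition on $p$ by $(\mp i\lambda)^{m_{p\mu}}$. The local part of the problem is elliptic with a parameter. By~\cite{AV}, it is uniquely solvable, with estimates uniform in $\lambda$ for the Sobolev norms in the variable $|\lambda|\omega$. The nonlocal terms are uniformly bounded in these norms. Hence the inversion of $\hat L(\lambda)$ reduces to that of a holomorphic matrix $I+\mathcal M(\lambda)$. Here $\mathcal M(\lambda)\mathbf c$ is the value of the nonlocal terms on the solution $\Phi$ of the homogeneous equation with local boundary data $\mathbf c$.

We claim that $\mathcal M(\lambda)-\mathcal M_\pm(\lambda)\to0$ as $\Im\lambda\to\pm\infty$. For fixed $\omega_0$, the functions $\Phi(\omega_0+t/|\lambda|)$ are bounded in $W^{2m}$ and hence locally precompact in $C^{2m-1}$. Every limit is a square integrable solution of the limiting equation with constant coefficients. If $\omega_0$ is an interior point, the limit is defined on $\mathbb R$ and is zero. If $\omega_0$ corresponds to a side $q$, it is the function $w$ in~\eqref{eqM} with data $\mathbf c_q$. This proves the claim. Part~2 now follows from the Hurwitz theorem, applied to translates by the periods.

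If $\Delta_\pm$ are bounded away from zero on a vertical line, the same is true in a strip around it. In that strip, $\hat L(\lambda)$ is uniformly invertible for large $|\Im\lambda|$. By the analytic Fredholm theorem, it has only finitely many eigenvalues there. On each line free of eigenvalues, the Fourier transform in $s$ and Plancherel's theorem show that $\bL_0$ is an isomorphism.

Finally, let $\beta=\Re\lambda$ be elliptic. A diagonal block of $\mathcal M_\pm(\lambda)$ has spectral radius at most $\Theta_\cC(\beta)$, as one sees by taking $\xi=0$ in the definition of $N_\pi$. A noncritical pinned cycle contributes a nonzero constant factor to $\Delta_\pm$. Thus $\Delta_\pm$ are bounded away from zero on this line.
\end{proof}

Let $\zeta$ be a smooth cutoff equal to $1$ near $\cK$ and supported in a small neighborhood of $\cK$.

\begin{lemma}\label{lCompare}
For $k\ge2m$, the operators $\bL\zeta-\zeta\bL_0$ and $\bL_0\zeta-\zeta\bL$ are bounded from $X_\beta^{k+1}$ to $Y^k_{\beta+1}$ and compact from $X_\beta^{k+1}$ to $Y_\beta^k$. If $\beta$ is admissible, then $I-\bL\zeta\bL_0^{-1}\zeta$ is bounded from $Y_\beta^{k+1}$ to $Y^k_{\beta+1}$ and compact from $Y_\beta^{k+1}$ to $Y_\beta^k$.
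\end{lemma}
\begin{proof}
In the variables $(s,\omega)$, the coefficients and the curves of the two problems differ by $O(e^s)$ with all derivatives. The difference of the traces on two such curves is an integral of traces of first derivatives on the linearly interpolating curves, with factors $O(e^s)$. These curves lie in the closed strip and are uniformly smooth. This gives boundedness into $Y^k_{\beta+1}$. The operators are also bounded into $Y_\beta^{k+1}$, and their values vanish for large $r$. Compactness follows from Rellich's theorem. For the last assertion, write
$$
I-\bL\zeta\bL_0^{-1}\zeta=(1-\zeta^2)-(\bL\zeta-\zeta\bL_0)\bL_0^{-1}\zeta.
$$
\end{proof}

\subsection{The Kernel and the Image}

\begin{lemma}\label{lL}
{\rm1)} Let $\beta$ be elliptic and $k\in\{2m,2m+1\}$. If $u\in X_\beta^0\cap W^{2m}_\loc$ and $\bL u\in Y^k_\beta$, then $u\in X_\beta^k$.

{\rm2)} The operator $\bL:X_\beta^{2m}\to Y_\beta^{2m}$ is Fredholm for all but countably many elliptic $\beta$.
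\end{lemma}
\begin{proof}
1) Away from $\cK$, the curves lie inside $G$. Interior and then boundary regularity give $u\in W^k_\loc$. We may therefore replace $u$ by $\zeta u$ and pass to the strips. Lemma~\ref{lRed} yields $v\in H^{-1/2}$, $(I+T)v\in H^{k-1/2}$, and $U-Kv\in W^k$. By Lemma~\ref{lInv}, $v\in H^{k-1/2}$. Hence $U\in W^k$.

2) Let $\beta$ be elliptic, admissible, and such that (B) holds. By part~1 and the closed graph theorem, the norms of $X^{2m}_\beta$ and $X_\beta^{2m+1}$ are equivalent on $\ker\bL$. On this kernel,
$$
u=(1-\zeta)u+\bL_0^{-1}(\bL_0\zeta-\zeta\bL)u.
$$
By Lemma~\ref{lCompare}, the identity operator on $\ker\bL$ is compact. Thus $\dim\ker\bL<\infty$.

Next we construct a bounded operator $\bR:Y_\beta^{2m}\to X_\beta^{2m}$ such that $\mathbf S=\bL\bR-I$ is bounded from $Y_\beta^{2m}$ to $Y_\beta^{2m+1}$. Let $\equiv$ denote equality modulo $Y_\beta^{2m+1}$. Given $F$, put $u_1=\bR_0F$. Then $F-\bL u_1\equiv\{0,h_1\}$ with some boundary data $h_1$. Transfer $\zeta h_1$ to the strips and put $u_2=\zeta r^\beta KQ\Lambda\zeta h_1$. Lemmas~\ref{lT} and~\ref{lInv} give
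$$
\{0,h_1\}-\bL u_2\equiv\{0,h_2\},
$$
where $h_2$ is supported in a fixed compact subset of $\partial G\setminus\cK$. Take a smooth $\psi$ equal to $1$ near this subset and to $0$ near $\cK$ and near all the curves $\Omega_e$. For $u_3=\psi\bR_0\{0,h_2\}$, we have $\bB^1u_3=0$ and $\bL u_3\equiv\{0,h_2\}$. All these steps are linear and bounded, so $\bR F=u_1+u_2+u_3$ is as required. Now
$$
\bL(\bR-\zeta\bL_0^{-1}\zeta\mathbf S)=I+(I-\bL\zeta\bL_0^{-1}\zeta)\mathbf S,
$$
and the last term is compact by Lemma~\ref{lCompare}. Hence the image of $\bL$ is closed and of finite codimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thFred}]
1) Let $\beta<2m-1$ be an elliptic number for which $\bL$ is Fredholm. Extend the components of $\bB^2u$ boundedly into $G$ and subtract their cut-off Taylor polynomials at $\cK$. By (A), this gives an operator $\widetilde\bB^2$ such that $\bB^2-\widetilde\bB^2$ is bounded and of finite rank and
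$$
\|\{0,\widetilde\bB^2u\}\|_{Y_\beta^{2m}}\le C\|u\|_{W^{2m}(G^{\varkappa_1})}.
$$
Put $\bL^z=\bL+z\{0,\widetilde\bB^2\}$, $0\le z\le1$. Apply~\eqref{eqAway} with $z\bB^2$ in place of $\bB^2$. It bounds the right-hand side above by $C\|\bL^zu\|_{Y_\beta^{2m}}$ plus a compact seminorm of $u\in X_\beta^{2m}$. Since $\bL$ is Fredholm, $\|u\|_{X_\beta^{2m}}$ has a bound of the same kind. Thus all the $\bL^z$ are semi-Fredholm. By the stability of the index, $\bL^1$ is Fredholm.

2) Choose such a $\beta$ with $\beta<\ell-1$. By (A), the conditions $u\in X_\beta^0$ and $\bB^2u=\widetilde\bB^2u$ hold on a subspace of finite codimension in $\ker\bP$. On this subspace, $\bL u=-\{0,\widetilde\bB^2u\}\in Y_\beta^{2m}$. By Lemma~\ref{lL}, $u\in X_\beta^{2m}$, and so $u\in\ker\bL^1$. Hence $\dim\ker\bP<\infty$.

3) Choose such a $\beta$ with $\ell-1<\beta<2m-1$. Then $X_\beta^{2m}\subset W^\ell(G)$ and $L_2(G)\subset X^0_{\beta-2m}$. The operator $\bL^1$ remains Fredholm on the closed subspace of finite codimension where $\bB^2u=\widetilde\bB^2u$. Consequently, there are a closed subspace $\mathcal E\subset L_2(G)$ of finite codimension and a bounded operator $\bR_1:\mathcal E\to X_\beta^{2m}$ such that $\bR_1f\in\Dom\bP$ and $\bP\bR_1f=f$.

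The image of $\bP$ contains $\mathcal E$, so it is closed and of finite codimension. By part~2, the closed subspace $\{(\bR_1f,f):f\in\mathcal E\}$ of $L_2(G)\times L_2(G)$ has finite codimension in the graph of $\bP$. Therefore the graph is closed.
\end{proof}

\section{Violation of the Fredholm Property}

We now prove two converses of Theorem~\ref{thFred}.

\begin{theorem}\label{thGeom}
Fix $G$, $P$, $\bB^0$, $\ell$, the sides $p(e)$, and the curves $\Omega_e([0,\varepsilon])$. The operator $\bP$ is Fredholm for all parametrizations of these curves and all $B_{e\mu}$ and $\bB^2$ if and only if the tangency graph has no cycles. If there is a cycle, one can achieve $\dim\ker\bP=\infty$ with $\bB^2=0$.
\end{theorem}

\begin{theorem}\label{thCrit}
Assume that at most one edge issues from each side, all edges are of finite order, and no cycle is critical. Then $\bP$ is Fredholm if and only if $\Theta_\cC(\ell-1)<1$ for every sliding cycle $\cC$.
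\end{theorem}

\begin{remark}
In Theorem~\ref{thCrit}, all components are simple cycles, so $\Theta_\cC$ is given by Lemma~\ref{lTheta}. The nontangent terms and the operator $\bB^2$ are arbitrary.
\end{remark}

\subsection{Infinite Dimensionality of the Kernel}

\begin{lemma}\label{lAsymp}
Let $\beta,\beta+1,\dots,\beta+J-1$ be admissible. There is a bounded operator $\mathbf W:Y_\beta^{2m+J}\to X_\beta^{2m}$ such that $I-\bL\mathbf W:Y_\beta^{2m+J}\to Y^{2m}_{\beta+J}$ is bounded. Its values can be taken to vanish outside any given neighborhood of $\cK$.
\end{lemma}
\begin{proof}
Put $F_0=F$, $w_j=\zeta\bL_0^{-1}\zeta F_j$, and $F_{j+1}=F_j-\bL w_j$, where the inverse is taken for the weight $\beta+j$. By Lemma~\ref{lCompare}, $F_j\in Y^{2m+J-j}_{\beta+j}$. Take $\mathbf WF=\sum_{j<J}w_j$.
\end{proof}

If $\chi_\cC\ne1$, the corresponding factor in~\eqref{eqDelta} is a polynomial in $\chi_\cC^\lambda$ with constant term $1$. It is bounded away from zero on every vertical line, with finitely many exceptions. Lemma~\ref{lModel} therefore implies the following.

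\smallskip
(D) Suppose that all components are simple cycles and $\det(I-M^\pm_\cC(0))\ne0$ whenever $\chi_\cC=1$. Then Lemma~\ref{lAsymp} applies, with any $J$, to all but countably many $\beta$.

\begin{lemma}\label{lKer}
Let $\bB^2=0$, and let the edges form one simple cycle $\cC$ with $\chi_\cC<1$ and $\chi_\cC^{\ell-1}\spr M_\cC^+(0)>1$. Then $\dim\ker\bP=\infty$. The edges need not be of finite order.
\end{lemma}
\begin{proof}
The periodic function $\Delta_+$ has a zero $\lambda_0$ with $\Re\lambda_0>\ell-1$. Choose $\beta>\ell-1$ such that $\beta<\Re\lambda_0<\beta+1$ and (D) applies to $\beta+1$. Lemma~\ref{lModel} gives infinitely many solutions $r^{\lambda_j}\Phi_j$ of the model problem with distinct $\lambda_j$ and $\beta<\Re\lambda_j<\beta+1$. Put $u_j=\zeta r^{\lambda_j}\Phi_j$. For every $k\ge2m$, we have $u_j\in X^k_\beta$ and, by Lemma~\ref{lCompare}, $\bL u_j\in Y^k_{\beta+1}$.

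Since $\Theta_\cC(\beta_1)^n=\chi_\cC^{\beta_1}\Theta_\cC(0)^n$, all large $\beta_1$ are elliptic. By Lemma~\ref{lL}, $\bL$ is Fredholm on $X^{2m}_{\beta_1}$ for some $\beta_1>\beta+1$. Lemma~\ref{lAsymp} provides $w_j\in X^{2m}_{\beta+1}$ with $\bL(u_j-w_j)\in Y^{2m}_{\beta_1}$. Thus, for all finite sequences $\{t_j\}$ satisfying a fixed finite set of linear conditions, there is $w\in X^{2m}_{\beta_1}$ such that
$$
\sum_jt_j(u_j-w_j)-w\in\ker\bP.
$$
No nontrivial combination of the $u_j$ belongs to $X^0_{\beta+1}$. Hence these functions span an infinite-dimensional space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thGeom}]
If there are no cycles, we apply Theorem~\ref{thFred}. Otherwise take a simple cycle $\cC$ of length $n$, and remove $\bB^2$ and all other terms by setting them equal to zero. Reparametrize one curve so that $\chi_\cC<1$.

In the notation of~\eqref{eqM} with the plus sign, put $l_q(\mathbf c)=w(0)$. This functional is nonzero because the equation has a decaying exponential solution. Near the vertex of $q(e)$, let $B_{e\mu}$ be a constant multiple of $D_x^{m_{p\mu}}$. Then $M_e^+(0)\mathbf c=l_{q(e)}(\mathbf c)\mathbf a_e$, where the vector $\mathbf a_e$ is at our disposal. Choose it so that $l_{p(e)}(\mathbf a_e)=b$. The matrix $M^+_\cC(0)$ then has the eigenvalue $(-b)^n$, and Lemma~\ref{lKer} applies for large $b$.
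\end{proof}

\subsection{Approximate Solutions on a Sliding Cycle}

If several cycles are present, or if $\chi_\cC=1$, there may be no elliptic numbers at all. We therefore need a construction confined to one cycle.

Let $\beta=\ell-1$, and let $\cC$ be a sliding cycle with $\Theta_\cC(\beta)>1$. Put $A=A_\cC$ if $\alpha_\cC=-\infty$. If $\alpha_\cC=+\infty$, put $A=A_\cC^*$, the adjoint in $L_2(\mathbb R,ds)$. Below, $\tau$ is a large parameter and $n_\tau=[\tau^{1/4}]$. Quantities of size $O(\tau^{-\infty})$ are called \emph{negligible}.

\begin{lemma}\label{lQuasi}
There are $c_0,\kappa_0>0$ with the following property. For each integer $N\ge1$, there is $N'\ge3$ such that, for all large $\tau$, there exist $v_i,g_i\in C_0^\infty(\mathbb R;\mathbb C^m)$, $1\le i\le n_\tau$, for which
\begin{gather*}
{\rm supp\,}v_i\subset\{\tau^{-N'}\le r\le\tau^{-c_0}\},\qquad
{\rm supp\,}g_i\subset\{\tau^{-3}\le r\le\tau^{-c_0}\},\\
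\|(I-A)v_i\|_N\le C\tau^{-N},\qquad (g_i,v_j)=\delta_{ij}+O(\tau^{-\infty}),\\
\|v_i\|_{-\sigma}\le C_\sigma\tau^{-\sigma},\qquad
\|g_i\|_\sigma\le C_\sigma\tau^{\kappa_0(\sigma+1)}\qquad(\sigma=0,1,\dots).
\end{gather*}
The constants $C,C_\sigma$ may depend on $N$. If $\chi_\cC=1$, one can take $N'=3$.
\end{lemma}

The iterates of a wave packet under $A$ move away from the vertex. They first grow, and then die out when the distance from the curve to the boundary exceeds the wavelength. Their sum is the required approximate solution.

\begin{proof}
1) \emph{Straightening the shift.} In both cases, $A=\Op_\varphi(a)$ with $\varphi(s)<s$ near $-\infty$. By Lemma~\ref{lT}, formula~\eqref{eqTurn}, and the formula for the adjoint, $a$ satisfies~\eqref{eqDecay} and
$$
a=M^\pm(\eta(r)|\xi|)+O(r+\langle\xi\rangle^{-1/2}),\qquad\eta(r)\asymp r^\nu.
$$
Here $M^\pm$ is $\chi_\cC^\beta M^\pm_\cC$ or its adjoint. We assume that the maximum in Lemma~\ref{lTheta} is attained for the plus sign. In the other case, one uses negative frequencies.

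Since the cycle is sliding, $s-\varphi(s)\asymp r^d$ with an integer $d$, $0\le d<\nu$. A smooth increasing germ of a diffeomorphism of $(\mathbb R,0)$ that is not infinitely tangent to the identity is the time-one map of a smooth vector field (see~\cite{St} for $d=0$ and~\cite{Ta} for $d\ge1$). Apply this to $r\mapsto e^{\varphi(\ln r)}$. We obtain a coordinate $x=F(s)$ near $-\infty$ such that
$$
F(\varphi(s))=F(s)-1,\qquad F'(s)=r^{-d}f(r),
$$
where $f$ is smooth and positive up to $r=0$. In this coordinate,
$$
Aw(x)=\frac1{2\pi}\int e^{i(x-1)\xi}b(x,\xi)\hat w(\xi)\,d\xi,\qquad b=e^{-i(x-1)\xi}A(e^{i\xi F}).
$$
On an $s$-interval of fixed length around $\ln r_*$, the function $r_*^dF$ is a change of variable with uniform bounds. The change-of-variable expansion~\cite[Theorem~18.1.17]{H} therefore gives, for $|\xi|\ge1$,
\begin{gather}
|\partial_x^i\partial_\xi^jb|\le C_{ijl}\,r^{di}|\xi|^{-j}(1+r^{\nu-d}|\xi|)^{-l},\label{eqb1}\\
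b=M^\pm(\eta F'|\xi|)+O(r+|\xi|^{-1/2}).\label{eqb2}
\end{gather}
For $|\xi|\le1$, $b$ and its $x$-derivatives are bounded.

\smallskip
2) \emph{Choice of the interval.} Put $j_1=[N_1\ln\tau]$, where $N_1$ will be chosen according to $N$. If $d=0$, put $r_-=\tau^{-2}e^{-j_1|\ln\chi_\cC|}$. If $d\ge1$, take $t_0>0$ with $\spr M^+(t_0)>1$ and choose $r_-\asymp\tau^{-1/(\nu-d)}$ so that $\eta F'\tau=t_0$ at $r=r_-$. Normalize $F$ so that $x=0$ at $r=r_-$. Put
$$
\vartheta=\frac1{16(d+1)},\qquad r_+=\tau^{-(1-\vartheta)/(\nu-d)},\qquad\gamma=r_+^d,
$$
and let $x_+$ correspond to $r_+$. Then
\begin{equation}\label{eqLength}
x_+-j_1\to\infty,\qquad \gamma x_+\le C\tau^{1/16}.
\end{equation}
Indeed, if $d=0$, then $x=j_1$ corresponds to $r\asymp\tau^{-2}$ and $x_+=O(\ln\tau)$. If $d\ge1$, then $x_+\asymp r_-^{-d}$.

Let $b_0=b(0,\tau)$, let $z$ be an eigenvalue of $b_0$ of largest modulus, and let $\mathbf c$ be a corresponding unit eigenvector. By~\eqref{eqb2} and Lemma~\ref{lTheta}, $|z|\ge z_0>1$ for large $\tau$, with $z_0$ independent of $N_1$. Moreover, for some $c>0$,
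\begin{equation}\label{eqFrozen}
b(x,\xi)=b_0+O(\tau^{-c})\qquad(-1\le x\le j_1+1,\quad|\xi-\tau|\le3\tau^{3/4}).
\end{equation}
This follows from~\eqref{eqb2} if $d=0$ and from~\eqref{eqb1} if $d\ge1$.

\smallskip
3) \emph{Truncation of the operator.} Multiply $b$ by a cutoff in $\xi/\tau$ equal to $1$ on $[2/3,3/2]$ and supported in $[1/2,2]$. Multiply it also by a cutoff in $s$, with uniformly bounded derivatives, supported in a neighborhood of $[\ln r_-,\ln r_+]$ of fixed width. Since $A$ is proper, we can take this cutoff equal to $1$ on the support of $Aw$ for every $w$ supported in $-2\le x\le x_++2$. The resulting symbol $b_1$ is defined on $\mathbb R^2$ and satisfies $|\partial_x^i\partial_\xi^jb_1|\le C\gamma^i\tau^{-j}$. By~\eqref{eqb1}, it is negligible with all derivatives for $x\ge x_+-1$.

Take $\psi_0\in C_0^\infty(-1,1)$ equal to $1$ near zero, and put
$$
\tilde b=\psi_0(\gamma^{-1}\tau^{-1/8}D_x)\,\psi_0(\tau^{1/2}D_\xi)\,b_1.
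$$
Then $\tilde b-b_1$ is negligible with all derivatives. Define $\tilde A$ by the same formula as $A$, with $\tilde b$ in place of $b$. In parts 3--5, $\|\cdot\|$ is the norm in $L_2(\mathbb R,dx)$. By the Calder\'on--Vaillancourt theorem,
\begin{equation}\label{eqNorms}
\|\tilde A\|\le C_0,\qquad\|1_{\{x\ge x_+\}}\tilde A\|=O(\tau^{-\infty}),
\end{equation}
where we take $C_0\ge1$. By construction, the kernel of $\tilde A$ is supported in $|x-1-x'|\le\tau^{-1/2}$, and $\tilde A$ enlarges the support of the Fourier transform by at most $\gamma\tau^{1/8}$.

\smallskip
4) \emph{The iterates.} Choose $\vartheta'>0$ so small that $(\tau^{1/4}x_+)^{\vartheta'}\le\tau^{1/16}$ for large $\tau$. Take $\psi$ with $\|\psi\|=1$, ${\rm supp\,}\hat\psi\subset[-1,1]$, and $|\psi(x)|\le C\exp(-|x|^{1-\vartheta'})$; it suffices to take $\hat\psi$ in a suitable Gevrey class. Fix $i\le n_\tau$ and put
$$
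\tau_i=\tau+i\tau^{1/2},\qquad w_0=\tau^{1/8}\psi(\tau^{1/4}x)\,e^{\sqrt{-1}\,\tau_ix}\,\mathbf c,\qquad w_j=\tilde A^jw_0,\qquad j_2=3[x_+].
$$
By~\eqref{eqLength}, $\hat w_j$ is supported in $|\xi-\tau_i|\le2\tau^{1/4}$ for $j\le j_2$. The decay of $\psi$ and the support property of the kernel give
\begin{equation}\label{eqTails}
\|w_j\|_{L_2(|x-j|\ge y+j\tau^{-1/2})}\le C_0^j\exp(-\tau^{1/8}y),\qquad1/4\le y\le x_+.
\end{equation}
In particular, for $j\le j_1$, the function $w_j$ is negligible outside $|x-j|\le1/2$.

Cut off $\tilde b-b_0$ to the region in~\eqref{eqFrozen}. The result is $O(\tau^{-c})$ and has bounded derivatives of all orders. By interpolation, each derivative is $O(\tau^{-c/2})$. Hence
$$
\|w_{j+1}-b_0w_j(\cdot-1)\|\le C\tau^{-c/2}\|w_j\|+O(\tau^{-\infty}),\qquad j<j_1.
$$
Schur triangularization gives $\|b_0^j\|\le C(1+j)^m|z|^j$. Thus the numbers $\delta_j=|z|^{-j}\|w_j-z^jw_0(\cdot-j)\|$ satisfy
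$$
\delta_j\le C(1+j_1)^m\tau^{-c/2}\sum_{l<j}(1+\delta_l).
$$
Since $j_1=O(\ln\tau)$, induction yields
\begin{equation}\label{eqGrowth}
\|w_j\|=(1+o(1))|z|^j\quad\text{uniformly for }j\le j_1.
\end{equation}

To estimate $w_{j_2}$, split $w_{2[x_+]}$ at the point $x_+$. The left part is estimated by~\eqref{eqTails} with $y=x_+/2$. The iterates of the right part stay in $x\ge x_+$, so the second bound in~\eqref{eqNorms} applies at every step. Therefore,
$$
\|w_{j_2}\|\le C_0^{j_2}\big(\exp(-\tau^{1/8}x_+/2)+\tau^{-[x_+]}\big)=O(\tau^{-\infty}).
$$

5) \emph{The sum.} Put $w=\sum_{j<j_2}w_j$, so that
\begin{equation}\label{eqSum}
(I-\tilde A)w=w_0-w_{j_2}.
\end{equation}
By~\eqref{eqTails} with $y=(j-j_1)/4$, the sum of the terms with $j>j_1$ is negligible on $x\le j_1+1/2$. Consequently, $w$ is negligible on $x\le-1/2$, and~\eqref{eqGrowth} gives
$$
\|w\|_{L_2(|x-j_1|\le1/2)}\ge|z|^{j_1}/2,\qquad\|w\|_{L_2(x\le j_1-1/2)}\le C|z|^{j_1}.
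$$
By~\eqref{eqSum} and~\eqref{eqNorms}, $w/\|w\|$ is negligible on $x\ge x_+$. It follows that
\begin{equation}\label{eqMass}
\|w\|\ge z_0^{j_1}/2,\qquad\|w\|_{L_2(j_1-1/2,\ x_+)}\ge c\|w\|.
\end{equation}

Take nonnegative cutoffs $\psi_1,\psi_2$ with uniformly bounded $x$-derivatives. Let $\psi_1=1$ on $[-1,x_++1]$ and $\psi_1=0$ outside $[-2,x_++2]$. Let $\psi_2=1$ on $[j_1-1/2,x_+]$ and $\psi_2=0$ outside $[j_1-1,x_++1]$. Set
$$
v_i=\frac{\psi_1w}{\|w\|},\qquad g_i=\frac{\|w\|\,F'\psi_2w}{\int\psi_2|w|^2dx}.
$$
The assertions about supports follow from part~2, and $(g_i,v_i)=1$ in $L_2(ds)$. For distinct $i$, the Fourier supports of the functions $w$ are at distance at least $\tau^{1/2}/2$. Hence the other inner products are negligible.

We have $\|D_x^\sigma w\|\le(2\tau)^\sigma\|w\|$. By interpolation, $v_i-w/\|w\|$ is negligible in every Sobolev norm in $x$. So is $(A-\tilde A)v_i$, by part~3. Thus, by~\eqref{eqSum} and~\eqref{eqMass}, the Sobolev norm of order $N$ of $(I-A)v_i$ in the variable $x$ is at most $C\tau^Nz_0^{-j_1}$. On all the supports involved, $c\le F'\le C\tau^d$ and $|\partial_s^jF'|\le C_jF'$. Passing to $s$ and taking $N_1$ large, we obtain the bound for $(I-A)v_i$. In the same way, we obtain the bound for $g_i$ with $\kappa_0=d+1$. Finally, for a test function $\Phi$, the location of the Fourier support of $w$ gives
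$$
|(v_i,\Phi)|\le C\tau^{-\sigma}\|D_x^\sigma(\psi_1\Phi/F')\|\le C\tau^{-\sigma}\|\Phi\|_\sigma,
$$
which is the bound for $\|v_i\|_{-\sigma}$.
\end{proof}

\subsection{Necessity in the Fredholm Criterion}

To return to $\bP$, we must satisfy the boundary conditions exactly.

\begin{lemma}\label{lLift}
Let all edges be of finite order. There are $\delta>0$ and $\beta_*\ge2m$ with the following property. Let $Z$ be the space of boundary data $h$ supported in $r\le\delta/2$ with $\{0,h\}\in Y^{2m}_{\beta_*}$. Then there are a closed subspace $Z'\subset Z$ of finite codimension and a bounded operator $E:Z'\to W^{2m}(G)$ such that $\bB Eh=h$.
\end{lemma}
\begin{proof}
In Cartesian coordinates attached to each side, consider the region
$$
0<x<\delta,\qquad0\le t\le(x(\delta-x))^{n_*}.
$$
For large $n_*$ and small $\delta$, these regions are disjoint and meet neither $G^{\varkappa_1}$ nor any of the curves $\Omega_e$. Let $\psi=\psi_0(t/(x(\delta-x))^{n_*})$ in these regions and $\psi=0$ elsewhere, where $\psi_0\in C_0^\infty(-1,1)$ equals $1$ near zero.

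Add the points $(\delta,0)$ to $\cK$, and let $\tilde r$ be the distance to the enlarged set. Then $|D^\alpha\psi|\le C\tilde r^{-n_*|\alpha|}$. Apply (B) to the enlarged set with some $\beta_*\ge2mn_*$. For $h$ in a closed subspace $Z'$ of finite codimension, it gives a solution of $Pu=0$, $\bB^0u=h$, depending on $h$ linearly and boundedly in the weighted norm. Put $Eh=\psi u$. The choice of $\beta_*$ makes $E$ bounded into $W^{2m}(G)$. Moreover, $\bB^0Eh=h$ and $\bB^1Eh=\bB^2Eh=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thCrit}]
Sufficiency follows from Theorem~\ref{thFred}. Put $\beta=\ell-1$. Suppose that $\bP$ is Fredholm and that $\Theta_\cC(\beta)>1$ for a sliding cycle $\cC$ with initial side $p$. If possible, choose this cycle with $\chi_\cC=1$. If this is impossible, every cycle with multiplier $1$ is either a noncritical pinned cycle or has $\Theta<1$, so (D) is applicable.

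Fix a large $N$ and apply Lemma~\ref{lQuasi}. For a unit vector $t\in\mathbb C^{n_\tau}$, put $v=\sum t_iv_i$ and $g=\sum t_ig_i$. Then
\begin{equation}\label{eqvg}
(g,v)=1+o(1),\qquad\|(I-A)v\|_N\le C\tau^{1-N},\qquad\|v\|_{-\sigma}\le C_\sigma\tau^{1-\sigma}.
\end{equation}
We are free to impose fewer than $n_\tau$ homogeneous linear conditions on $t$. Below, $\kappa$ denotes various exponents that are \emph{independent of $N$}.

\smallskip
1) Let $\alpha_\cC=-\infty$, so that $A=A_\cC$. Define data $V$ on all sides as follows. Put $V_p=v$. If $(e'_1,\dots,e'_j)$ is the shortest path from $q\ne p$ to $p$, put $V_q=(-1)^jT_{e'_1}\cdots T_{e'_j}v$. If there is no such path, put $V_q=0$. Since at most one edge issues from each side, $(I+T)V$ equals $(I-A)v$ on $p$ and vanishes on the other sides.

The function $u=r^\beta KV$ is smooth and supported in $c\tau^{-N'}\le r\le C\tau^{-c_0}$. By~\eqref{eqvg}, smoothing operators take $V$ to negligible functions. Lemma~\ref{lT} therefore gives
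$$
\|\bL u\|_{Y_\beta^N}\le C\tau^{1-N}.
$$
Also, $v$ differs negligibly from $(\Lambda\cB^0KV)_p$. Pair this function with $g$, which is supported in $r\ge\tau^{-3}$. The local bound for the first term in~\eqref{eqRed} yields
\begin{equation}\label{eqLower}
\|u\|_{L_2(G)}\ge c\tau^{-\kappa}.
\end{equation}

We claim that there is a function $w$, depending linearly on $t$ and supported in a fixed arbitrarily small neighborhood of $\cK$, such that
\begin{equation}\label{eqCorr}
w\in W^{2m}_\loc,\qquad\|w\|_{W^\ell(G)}+\|\bL(u-w)\|_{Y^{2m}_{\beta_*}}\le C\tau^{\kappa-N}.
\end{equation}
If $\chi_\cC=1$, then $N'=3$ and we take $w=0$. Otherwise fix an integer $J\ge\beta_*+1$; we may assume that $N\ge2m+J$. By (D), Lemma~\ref{lAsymp} applies to some $\beta'\in(\beta,\beta+1/N')$. In view of the support of $u$, we have $\|\bL u\|_{Y^N_{\beta'}}\le C\tau^{2-N}$. Thus $w=\mathbf W\bL u$ satisfies~\eqref{eqCorr}.

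If the neighborhood is small enough, then $\bB^2(u-w)=0$ and $h=\bB(u-w)\in Z$. Choose $t$ so that $h\in Z'$, and put $\tilde u=u-w-Eh$. Then $\tilde u\in\Dom\bP$ and
$$
\|\tilde u-u\|_{L_2(G)}+\|\bP\tilde u\|_{L_2(G)}\le C\tau^{\kappa-N}.
$$
For large $N$, this is $o(\|u\|_{L_2(G)})$ by~\eqref{eqLower}. The supports of $u$ shrink to $\cK$ as $\tau\to\infty$. Hence the unit vectors $\tilde u/\|\tilde u\|_{L_2(G)}$ tend weakly to zero, while their images under $\bP$ tend strongly to zero. This is impossible for a Fredholm operator.

\smallskip
2) Let $\alpha_\cC=+\infty$, so that $A=A_\cC^*$. Let $h$ be the boundary data whose representation in the strips is $\Lambda'g$ on $p$ and zero elsewhere. Then $h\in Z$ and $\|h\|_Z\le C\tau^\kappa$. Require that $h\in Z'$ and that $PEh$ belong to the image of $\bP$. The number of these conditions on $t$ does not depend on $\tau$.

By the closed graph theorem, $\bP$ has a right inverse that is bounded from its image to $W^\ell(G)$. Subtracting from $Eh$ the corresponding preimage of $PEh$, we obtain a function $u\in W^{2m}_\loc$, depending linearly on $t$, with
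$$
Pu=0,\qquad\bB u=h,\qquad\|u\|_{W^\ell(G)}\le C\tau^\kappa.
$$
Require also that $D^\alpha u|_\cK=0$ for $|\alpha|\le\ell-2$. By (A) with the weight $\beta-1/N'$, the function $U=r^{-\beta}u$ satisfies
\begin{equation}\label{eqU}
\|U\|_{L_2(c\tau^{-N'}\le r\le e^{s_0})}\le C\tau^\kappa
\end{equation}
in the strips, for any fixed $c>0$.

Next we make $\bB^2u$ small. Fix an integer $J$, and put $\delta_0=\varkappa_1$ and $\delta_{j+1}=\delta_j'$, in the notation of (C). For large $\tau$, the data $h$ vanish on $\Gamma^{\delta_j}$ for $j\le J+1$. For each $j=1,\dots,J$, require that $u$ be orthogonal in $L_2(G^{\delta_j})$ to the first $[n_\tau/2J]$ Neumann eigenfunctions of the Lipschitz domain $G^{\delta_j}$. The total number of conditions is still less than $n_\tau$. By~\eqref{eqAway} and Weyl's law,
$$
\|u\|_{W^{2m}(G^{\delta_{j-1}})}\le C\|u\|_{L_2(G^{\delta_j})}\le Cn_\tau^{-1/2}\|u\|_{W^{2m}(G^{\delta_j})}.
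$$
Iterating and using~\eqref{eqAway} once more, we get $\|\bB^2u\|_\Gamma\le C\tau^{\kappa-J/8}$. Choose $J$ so large that the representation of $\bB^2u$ in the strips has $L_2$-norm $O(\tau^{-2})$ on the region in~\eqref{eqU}.

Put $V=\Lambda\cB^0U$. Apply Lemma~\ref{lRed} on a neighborhood, of sufficiently large fixed width in $s$, of the interval $\tau^{-N'}\le r\le\tau^{-c_0}$. There we have $\|V\|_{-1/2}\le C\tau^\kappa$. No edge leaves the cycle, so we can eliminate the data on its other sides. This gives
$$
(I-A_\cC)V_p=g+g'+g'',\qquad\|g'\|_\sigma\le C_\sigma\tau^\kappa,\qquad\|g''\|_0\le C\tau^{-2},
$$
where the norms are local and $\kappa$ is independent of $\sigma$. The term $g'$ contains the remainder in~\eqref{eqRed} and $(\Lambda\Lambda'-I)g$, while $g''$ comes from $\bB^2u$. Pairing with $v$ and using~\eqref{eqvg}, we obtain
$$
1+o(1)=(V_p,(I-A_\cC^*)v)=O(\tau^{\kappa-N}).
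$$
For large $N$, this is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} M.~S.~Agranovich and M.~I.~Vishik, ``Elliptic problems with a parameter and parabolic problems of general type,'' \emph{Uspekhi Mat. Nauk}, {\bf19}, No.~3, 53--161 (1964).

\bibitem{AL} A.~Antonevich and A.~Lebedev, \emph{Functional Differential Equations. I. $C^*$-Theory}, Longman, Harlow (1994).

\bibitem{BNSS} A.~Baldare, V.~E.~Nazaikinskii, A.~Yu.~Savin, and E.~Schrohe, ``$C^*$-algebras of transmission problems and elliptic boundary value problems with shift operators,'' arXiv:2605.26593.

\bibitem{BS} A.~V.~Bitsadze and A.~A.~Samarskii, ``Some elementary generalizations of linear elliptic boundary value problems,'' \emph{Dokl. Akad. Nauk SSSR}, {\bf185}, 739--740 (1969).

\bibitem{BM} L.~Boutet de Monvel, ``Boundary problems for pseudo-differential operators,'' \emph{Acta Math.}, {\bf126}, 11--51 (1971).

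\bibitem{ESS} E.~Ewert, A.~Yu.~Savin, and E.~Schrohe, ``Elliptic boundary value problems and partial group actions,'' arXiv:2605.29750.

\bibitem{Gr} G.~Grubb, \emph{Functional Calculus of Pseudodifferential Boundary Problems}, 2nd ed., Birkh\"auser, Boston (1996).

\bibitem{Gur03} P.~L.~Gurevich, ``Nonlocal elliptic problems with nonlinear argument transformations near the points of conjugation,'' \emph{Izv. Math.}, {\bf67} (2003); arXiv:1404.4854.

\bibitem{Gur05} P.~L.~Gurevich, ``Generalized solutions of nonlocal elliptic problems,'' \emph{Math. Notes}, {\bf77}, 614--629 (2005); arXiv:1404.5156.

\bibitem{Gur08} P.~L.~Gurevich, ``Smoothness of generalized solutions for higher-order elliptic equations with nonlocal boundary conditions,'' \emph{J. Differential Equations}, {\bf245} (2008); arXiv:1406.6195.

\bibitem{Gur12} P.~L.~Gurevich, ``Elliptic problems with nonlocal boundary conditions and Feller semigroups,'' \emph{J. Math. Sci.}, {\bf182}, 255--440 (2012).

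\bibitem{Gu} A.~K.~Gushchin, ``A condition for the compactness of operators in a certain class and its application to the analysis of the solubility of non-local problems for elliptic equations,'' \emph{Sb. Math.}, {\bf193}, 649--668 (2002).

\bibitem{GM} A.~K.~Gushchin and V.~P.~Mikhailov, ``On solvability of nonlocal problems for a second-order elliptic equation,'' \emph{Mat. Sb.}, {\bf185}, No.~1, 121--160 (1994).

\bibitem{H} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators}, Vols.~III, IV, Springer, Berlin (1985).

\bibitem{Ki} K.~Yu.~Kishkis, ``The index of the Bitsadze--Samarskii problem for harmonic functions,'' \emph{Differ. Equ.}, {\bf24}, 83--87 (1988); erratum, {\bf25}, 366 (1989).

\bibitem{Ko} V.~A.~Kondrat'ev, ``Boundary value problems for elliptic equations in domains with conical or angular points,'' \emph{Trudy Moskov. Mat. Obshch.}, {\bf16}, 209--292 (1967).

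\bibitem{KMR} V.~A.~Kozlov, V.~G.~Maz'ya, and J.~Rossmann, \emph{Elliptic Boundary Value Problems in Domains with Point Singularities}, AMS, Providence (1997).

\bibitem{Ku} H.~Kumano-go, \emph{Pseudo-Differential Operators}, MIT Press, Cambridge (1981).

\bibitem{Sk86} A.~L.~Skubachevskii, ``Elliptic problems with nonlocal conditions near the boundary,'' \emph{Math. USSR-Sb.}, {\bf57}, 293--316 (1987).

\bibitem{Sk10} A.~L.~Skubachevskii, ``Nonclassical boundary-value problems. II,'' \emph{J. Math. Sci.}, {\bf166}, 377--561 (2010).

\bibitem{St} S.~Sternberg, ``Local $C^n$ transformations of the real line,'' \emph{Duke Math. J.}, {\bf24}, 97--102 (1957).

\bibitem{Ta} F.~Takens, ``Normal forms for certain singularities of vectorfields,'' \emph{Ann. Inst. Fourier}, {\bf23}, No.~2, 163--195 (1973).

\end{thebibliography}
\end{document}
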